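\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sB}{\mathsf{B}}
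\newcommand{\sG}{\mathsf{G}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\val}{val}

\title{Hessenberg pavings of Witt-vector affine Springer fibers via jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Chi's theorem that the generalized Witt-vector affine Springer fiber of a vector with good reduction, for a tamely ramified group, is paved by iterated perfect affine space bundles over smooth Hessenberg varieties. At a hyperspecial point the Springer condition says that the jets of a group element lie in a chain of smooth schemes, so the bundles come from infinitesimal lifting. The general case follows by taking Galois fixed points. The application to equi-valued elements needs no Chevalley restriction theorem, and no extra hypothesis in residue characteristic $2$.
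\end{abstract}
\maketitle

\section{Introduction}
The affine Springer fibers of Kazhdan and Lusztig \cite{KL} are usually singular, and their cohomology is hard to compute. For equi-valued elements and a split group over $k((\varpi))$, Goresky, Kottwitz and MacPherson \cite{GKM} cut the fiber into iterated affine space bundles over smooth projective Hessenberg varieties, which proves purity. Oblomkov and Yun \cite{OY} indicated the extension to homogeneous elements for quasi-split groups. Recently Chi \cite{Chi} proved the paving theorem for the Witt-vector affine Springer fibers of \cite{Chi-Witt}, allowing any tamely ramified group and any representation. The proofs in \cite{GKM} and \cite{Chi} climb the Moy-Prasad filtration of a parahoric subgroup. At each level they build an auxiliary affine bundle, attach an obstruction class to its points, and compute with the Moy-Prasad isomorphism that this class is an affine function with surjective linear part.

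We give a simpler proof of \cite[Theorem 5.2]{Chi}, which is Theorem \ref{thm:main} below. It rests on two observations. First, at a hyperspecial point the Springer condition on an integral group element $g$ takes the form
\[(g \bmod \varpi^{n+1})\in Z_n\quad\text{for all }n\ge0,\]
where $Z_0\subset Z_1\subset\dotsb$ are closed subschemes of the group. They are smooth for the same reason that Hessenberg varieties are. The tower of affine bundles is then given by the lifting property of smooth schemes, and there is no obstruction to compute. Second, the fixed points of a tame group action on an affine bundle form an affine bundle, and this reduces the general case to the hyperspecial one. We thereby dispense with the Moy-Prasad subgroups and isomorphisms at a general point, the periodic gradings, the comparison results \cite[Lemmas 4.2, 4.3, 5.1 and 5.3]{Chi}, and the obstruction calculation in \cite[\S5.4]{Chi}. For the application to Lie algebras (Corollary \ref{cor:ASF}), a few lines with the Bruhat decomposition replace the dual Chevalley theorem of \cite[\S2]{Chi}. This also removes the assumption in \cite[Corollary 5.6]{Chi} that the group be root-smooth and coroot-unramified.

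The stratification by parahoric orbits, the notion of a good vector and Lemma \ref{lem:smooth} are due to \cite{GKM}. In the hyperspecial case our tower is also theirs; what differs is its description by jets and the resulting proof. The structure of jets of smooth schemes in mixed characteristic goes back to Greenberg \cite{Gr}. Passing to a tame extension is a standard device in Bruhat-Tits theory, and \cite{Chi} applies it to each graded piece, whereas we apply it to the whole stratum. No result of \cite{GKM} or \cite{Chi} is assumed. In \S\ref{sec:good} we prove what is needed about good vectors. In \S\ref{sec:review} we fix notation and list the standard facts that we cite. The theorem and its corollary are proved in \S\ref{sec:GASF}.

\section{Good vectors and Hessenberg varieties}\label{sec:good}
This section takes place over an algebraically closed field $k$.

\subsection{The setup}
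Let $\sG$ be a connected reductive group over $k$ with Lie algebra $\sg$ and maximal torus $\sT$. Let $\sV=\bigoplus_\chi\sV_\chi$ be a finite dimensional representation, decomposed into weight spaces. For $y\in X_*(\sT)_\bbR$ and $t\in\bbR$ put
\[F_y^t\sV\coloneqq\bigoplus_{\chi(y)\ge t}\sV_\chi,\qquad F_y^{>t}\sV\coloneqq\bigoplus_{\chi(y)>t}\sV_\chi.\]
These subspaces are stable under the parabolic subgroup $\sQ_y\supset\sT$ with Lie algebra $F_y^0\sg$.

\begin{defn}
A linear form $\xi\in\sV^*$ is \emph{unstable} if some cocharacter of $\sG$ contracts it to $0$, or equivalently if $\xi\in gF_y^{>0}\sV^*$ for some $g$ and $y$. A vector $\bar v\in\sV$ is \emph{$\sG$-good} if the only unstable form that kills $\sg\bar v$ is $0$.
\end{defn}

\subsection{Hessenberg varieties}
\begin{lem}\label{lem:smooth}
Let $\bar v$ be $\sG$-good and $t\le0$. For every $g\in\sG(k)$ the map $\sg\to\sV/gF_y^t\sV$, $X\mapsto X\bar v$, is surjective. Hence the morphism $\sG\to\sV/F_y^t\sV$, $g\mapsto g^{-1}\bar v$, is smooth.
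\end{lem}
\begin{proof}
A form that kills $gF_y^t\sV$ lies in $gF_y^{>-t}\sV^*\subset gF_y^{>0}\sV^*$, so it is unstable. If it also kills $\sg\bar v$, it is zero. This gives the surjectivity. Trivialize the tangent bundle of $\sG$ by right translation. Then the differential of the morphism at $g$ is $X\mapsto-g^{-1}X\bar v$, which is therefore surjective.
\end{proof}
For $\bar v$ and $t$ as in the lemma, the \emph{Hessenberg variety} of $(\sG,\sV,\bar v,y,t)$ is
\[\{g\sQ_y\in\sG/\sQ_y\mid g^{-1}\bar v\in F_y^t\sV\}.\]
It is projective, and smooth by the lemma. It may be empty or disconnected.

\subsection{Good elements in Lie algebras}
\begin{prop}\label{prop:rs-good}
Let $\delta\in\Lie(\sT)$ satisfy $d\alpha(\delta)\ne0$ for every root $\alpha$. Then $\delta$, and hence each of its conjugates, is $\sG$-good in $\sg$.
\end{prop}
\begin{proof}
A form $\xi$ that kills $[\sg,\delta]=\bigoplus_\alpha\sg_\alpha$ has weight $0$. Suppose that $\xi\in gF_y^{>0}\sg^*$. Choose a Borel subgroup $\sB=\sT\sU\subset\sQ_y$ and write $g=u\dot wb$ with $u\in\sU$, $\dot w\in N_\sG(\sT)$ and $b\in\sB$. Then $u^{-1}\xi\in F_{wy}^{>0}\sg^*$, so its component of weight $0$ vanishes. This component is $\xi$, because the weights occurring in $u^{-1}\xi-\xi$ are nonempty sums of positive roots.
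\end{proof}
The argument is a variant of the classical fact that a vector fixed by a maximal torus has a closed orbit \cite{St}. For $\sg^*$ see also \cite[Theorem 1.1(i)]{ST}.

\section{Review on jets and Bruhat-Tits theory}\label{sec:review}
We set up the notation, mostly as in \cite{Chi}, and state the standard results used in the proof.

\subsection{Perfect schemes}\label{subsec:perfect}
From now on $k$ is algebraically closed of characteristic $p>0$. We replace varieties, algebraic groups and vector bundles over $k$ by their perfections without changing notation; see \cite[Appendix A]{Zhu}. This does not affect \'etale cohomology. A locally closed perfect subscheme of a perfect variety is determined by its $k$-points. An orbit of a perfect algebraic group is the quotient by the stabilizer, and the orbit map has sections \'etale locally.

By an \emph{affine bundle} we mean a torsor under the perfection of a vector bundle $\cE$ on a perfect scheme $B$. In both the \'etale and the Zariski topology such torsors are classified by $H^1(B,\cE)$. So they are exactly the perfections of Zariski locally trivial affine space bundles with affine transition maps.

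\subsection{Local fields and jets}
Let $F$ be a finite extension of $W(k)[1/p]$, with ring of integers $\cO$, uniformizer $\varpi$ and $\val(\varpi)=1$. For $m$ prime to $p$ choose compatible $m$-th roots $\varpi_m$ of $\varpi$. Let $F_m=F(\varpi_m)$, with ring of integers $\cO_m$, and put $\varpi^s\coloneqq\varpi_m^{ms}$ for $s\in\frac1m\bbZ$.

For a perfect $k$-algebra $R$ let $\cO_R\coloneqq W(R)\otimes_{W(k)}\cO$. An affine $\cO$-scheme $Z$ of finite type has perfect jet schemes \cite[\S1.1]{Zhu}
\[L_nZ(R)\coloneqq Z(\cO_R/\varpi^{n+1}),\qquad L^+Z\coloneqq\varprojlim L_nZ.\]
We write $\bar g$ for the image of a jet $g$ in $L_0Z=Z_k$. For $n\ge1$ the ideal $\varpi^n\cO_R/\varpi^{n+1}\cO_R\cong R$ has square zero. The infinitesimal lifting property \cite[Expos\'e III, \S\S3, 5]{SGA1} therefore reads:
\begin{itemize}
\item[(J)] If $Z$ is smooth over $\cO$ along its special fiber, then every $g\in L_{n-1}Z(R)$ lifts to $L_nZ(R)$. The lifts form a torsor under the tangent module $\bar g^*T_{Z_k}$, functorially in $R$ and $Z$.
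\end{itemize}
For a smooth group scheme $Z$ this identifies $\ker(L_nZ\to L_{n-1}Z)$ with $\Lie(Z_k)$, on which conjugation by $g$ acts as $\Ad(\bar g)$. With the tangent bundle trivialized by right translation, the action in (J) is left multiplication by this kernel.

\subsection{Tamely ramified groups and their representations}
Let $\bbG$ be a pinned split reductive group over $\bbZ$, with maximal torus $\bbT$, root homomorphisms $x_\alpha$ and $\La\coloneqq X_*(\bbT)$. Let $e$ be prime to $p$, let $\mu_e=\Gal(F_e/F)$ act on $\bbG$ by pinned automorphisms, and let $G$ be the resulting twisted form over $F$. Every tamely ramified connected reductive $F$-group is quasi-split and so arises in this way. Let $\bbV=\bigoplus_\chi\bbV_\chi$ be a representation of $\bbG\rtimes\mu_e$ on a finite free $\cO$-module. Put $\sG\coloneqq\bbG_k$, $\sT\coloneqq\bbT_k$ and $\sV\coloneqq\bbV\otimes_\cO k$, and define $F_y^t\bbV$ as in \S\ref{sec:good}.

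The letter $m$ will denote a multiple of $e$ that is prime to $p$, and $\Gamma\coloneqq\Gal(F_m/F)$. This group acts on $\bbG(F_m)$ and $\bbV\otimes_\cO F_m$, both through $F_m$ and through $\mu_e$. The fixed points are $G(F)$ and $V(F)$. It also acts on the extended building $\widetilde\cB(G_{F_m})$, with fixed points $\widetilde\cB(G)$ \cite{Pr}. We identify the apartment of $\bbT$ with $\La_\bbR$ so that $0$ is fixed by $\Gamma$ and has stabilizer $\bbG(\cO_m)$, and so that $\varpi^x\coloneqq(mx)(\varpi_m)$ translates by $-x$ for $x\in\frac1m\La$. Then $\La_\bbR^{\mu_e}$ is an apartment of $\widetilde\cB(G)$. Let $N(F)\coloneqq N_\bbG(\bbT)(F_m)^\Gamma$.

For $y\in\La_\bbR^{\mu_e}$ and $t\in\bbR$ put
\begin{equation}\label{eq:lattice}
V_{y,t}\coloneqq\{w\in V(F)\mid\val(w_\chi)+\chi(y)\ge t\text{ for all }\chi\},
\end{equation}
where $\val(w_\chi)$ is the least valuation of a coordinate of the component $w_\chi$ in a basis of $\bbV_\chi$. An element $\dot w\in N(F)$ lies in $\bbT(F_e)N_\bbG(\bbT)(\bbZ)$, and checking each factor gives $\dot wV_{y,t}=V_{\dot wy,t}$.

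\subsection{Parahoric subgroups}\label{subsec:parahoric}
For $y\in\La_\bbR^{\mu_e}$ let $\cG_y$ be the parahoric group scheme, $\bfP_y\coloneqq L^+\cG_y$, and $\Fl_y\coloneqq LG/\bfP_y$ the Witt-vector affine flag variety. We use the same symbol for a group and its $k$-points. Write $\cG_{y,m}$ and $\bfP_{y,m}$ for the analogues over $F_m$. The group $\bfP_{y,m}$ is generated by $\bbT(\cO_m)$ and the $x_\alpha(a)$ with $\val(a)+\alpha(y)\ge0$. These generators respect the inequalities in \eqref{eq:lattice}, so the subgroup $\bfP_y$ preserves $V_{y,t}$. We need four facts, in which $x,y\in\La_\bbR^{\mu_e}$.
\begin{itemize}
\item[(B1)] $\Fl_y$ is the union of an increasing sequence of perfections of projective schemes, each a finite union of $\bfP_x$-orbits. Every orbit contains a point $\dot w\bfP_y$ with $\dot w\in N(F)$. See \cite[\S1.4]{Zhu}, \cite{BS} and \cite{HR}.
\item[(B2)] $\bfP_y$ is the stabilizer of $y$ in the kernel of the Kottwitz homomorphism \cite{HR}. Hence the stabilizer of $y$ in $\bfP_x$ is $\bfP_{x,y}\coloneqq\bfP_x\cap\bfP_y$.
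\item[(B3)] $\cG_y$ is the fiberwise identity component of the smooth group scheme $(\Res_{\cO_m/\cO}\cG_{y,m})^\Gamma$; see \cite{Pr} or \cite[Chapter 12]{KP}. Hence $\bfP_y$ is the identity component of $\bfP_{y,m}^\Gamma$, and $\Lie(\cG_y)$ is the lattice $\fg_{y,0}$ given by \eqref{eq:lattice} for the adjoint representation.
\item[(B4)] Let $e=1$ and let $\cQ_y\subset\bbG$ be the parabolic subgroup containing $\bbT$ with special fiber $\sQ_y$. By \cite[3.1.1]{Tits}, the stabilizer of $y$ in $\bbG(\cO)$ is
\[H=\prod_{\alpha(y)<0}x_\alpha\bigl(\varpi^{\lceil-\alpha(y)\rceil}\cO\bigr)\cdot\cQ_y(\cO).\]
\end{itemize}
The factors in (B4) are coordinates on the open cell of $\bbG$, so congruences to $1$ can be tested factor by factor. Thus $H$ contains a congruence subgroup, and its images $H_n\subset L_n\bbG$ satisfy
\begin{equation}\label{eq:Hn}
H_0=\sQ_y,\qquad\ker(H_n\to H_{n-1})=F_y^{-n}\sg\quad(n\ge1).
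\end{equation}

\section{Generalized Witt-vector affine Springer fibers}\label{sec:GASF}
After stating the theorem we reduce it to a single stratum. We treat that stratum first at a hyperspecial point and then in general, and finally turn to Lie algebras.

\subsection{Statement of the main result}
For $v\in V(F)$, $y\in\La_\bbR^{\mu_e}$ and $t\in\bbR$ consider the closed perfect sub-ind-scheme
\[\Fl_{y,v,t}\coloneqq\{g\bfP_y\in\Fl_y\mid g^{-1}v\in V_{y,t}\}.\]
The hypothesis on $v$ is that of \cite{Chi}:
\begin{itemize}
\item[(*)] For some $m$ there are $x\in\frac1m\La^{\mu_e}$ and $s\in\frac1m\bbZ$ such that $s\ge t$, $v\in V_{x,s}$, and the reduction $\bar v\in\sV$ of $\varpi^{-s}\varpi^xv\in\bbV\otimes_\cO\cO_m$ is $\sG$-good.
\end{itemize}

\begin{thm}\label{thm:main}
Assume \textup{(*)}. Then $\Fl_{y,v,t}$ has an exhaustive filtration $\emptyset=X_0\subset X_1\subset\dotsb$ by closed perfect subschemes such that each $X_j\setminus X_{j-1}$ is an iterated affine bundle over the perfection of a smooth Hessenberg variety. Consequently $\Fl_{y,v,t}$ has pure cohomology.
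\end{thm}
Purity means that the groups $H^i(X_j,\bbQ_\ell)$, $\ell\ne p$, whose inverse limit is $H^i(\Fl_{y,v,t},\bbQ_\ell)$, are pure of weight $i$. Weights are defined as usual by spreading out.

\subsection{Stratification}\label{subsec:strat}
By (B1) we can number the $\bfP_x$-orbits on $\Fl_y$ so that the union of the first $j$ is closed for each $j$. Let $X_j$ be the intersection of this union with $\Fl_{y,v,t}$. It is the perfection of a projective scheme. For $\dot w\in N(F)$, right multiplication by $\dot w^{-1}$ identifies $\Fl_{y,v,t}$ with $\Fl_{\dot wy,v,t}$ and takes the orbit of $\dot w\bfP_y$ to the orbit of the base point. Since (*) does not involve $y$, it suffices to show that
\[S\coloneqq\{g\in\bfP_x/\bfP_{x,y}\mid g^{-1}v\in V_{y,t}\}\]
is an iterated affine bundle over a Hessenberg variety $\cH$.

This also gives purity. If $d$ is the relative dimension, then $H^i_c(S)\cong H^{i-2d}(\cH)(-d)$ is pure of weight $i$ by \cite{De}. One concludes by induction from the exact sequences
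\[H^i_c(X_j\setminus X_{j-1})\to H^i(X_j)\to H^i(X_{j-1}).\]

\subsection{The hyperspecial case}\label{subsec:hyperspecial}
Suppose that $e=1$, $x=0$ and $s=0$. Then $v\in\bbV$, $t\le0$, $\bfP_x=L^+\bbG$, and $\bfP_{x,y}$ is the group $H$ of (B4). For $n\ge0$ let $Z_n\subset\bbG_\cO$ be the fiber over $0$ of the morphism of smooth $\cO$-schemes
\[\bbG_\cO\to\bbV/F_y^{t-n}\bbV,\qquad g\mapsto g^{-1}v.\]
Then $Z_0\subset Z_1\subset\dotsb$. By Lemma \ref{lem:smooth} and the Jacobian criterion, each $Z_n$ is smooth over $\cO$ along its special fiber. Put
\[J_n\coloneqq\{g\in L_n\bbG\mid(g\bmod\varpi^{i+1})\in L_iZ_i\text{ for }0\le i\le n\}.\]
These jets are related to $S$ by the identity
\begin{equation}\label{eq:key}
\bigcap_{i=0}^n\bigl(F_y^{t-i}\bbV+\varpi^{i+1}\bbV\bigr)=(\bbV\cap V_{y,t})+\varpi^{n+1}\bbV.
\end{equation}
To check it in weight $\chi$, let $a=\max(0,\lceil t-\chi(y)\rceil)$. The $i$-th term on the left contributes $\varpi^{i+1}\bbV_\chi$ if $i<a$ and $\bbV_\chi$ otherwise. So both sides contribute $\varpi^{\min(a,n+1)}\bbV_\chi$.

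A $k$-point $g$ lies in $J_n$ exactly when $g^{-1}v$ lies in the lattice \eqref{eq:key}. The right side of \eqref{eq:key} is $H$-stable, so $J_n$ is stable under right multiplication by $H_n$. We obtain closed subschemes
\[S_n\coloneqq J_n/H_n\subset L_n\bbG/H_n.\]
Here $S_0$ is the Hessenberg variety of $(\sG,\sV,\bar v,y,t)$. For large $n$ we have $L_n\bbG/H_n=L^+\bbG/H$ and $\varpi^{n+1}\bbV\subset V_{y,t}$, so $S_n=S$.

Define subbundles $\cN_n\subset\cT_n$ of the constant bundle $\sg$ on $S_0$ by their fibers at $\bar g\sQ_y$:
\[\cN_n\coloneqq\Ad(\bar g)F_y^{-n}\sg,\qquad\cT_n\coloneqq\ker\bigl(\sg\xrightarrow{X\mapsto X\bar v}\sV/\bar gF_y^{t-n}\sV\bigr).\]
The second is a subbundle by Lemma \ref{lem:smooth}, and its fiber is the tangent space to $Z_{n,k}$ at $\bar g$. It contains the first because $\bar v\in\bar gF_y^t\sV$.

\begin{prop}\label{prop:tower}
For $n\ge1$, left multiplication by $\cT_n\subset\sg=\ker(L_n\bbG\to L_{n-1}\bbG)$ makes $S_n\to S_{n-1}$ a torsor under the pullback of $\cE_n\coloneqq\cT_n/\cN_n$.
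\end{prop}
\begin{proof}
We have $J_{n-1}\subset L_{n-1}Z_{n-1}\subset L_{n-1}Z_n$, and by definition
\[J_n=J_{n-1}\times_{L_{n-1}Z_n}L_nZ_n.\]
By (J), applied to $Z_n\subset\bbG_\cO$, the map $J_n\to J_{n-1}$ is a torsor under $\cT_n$ acting by left multiplication.

An $R$-point of $S_{n-1}$ lifts \'etale locally to a point $g$ of $J_{n-1}$. Since $H_n\to H_{n-1}$ is surjective, the fiber of $S_n$ over it is the quotient of the fiber of $J_n$ over $g$ by the right action of $\ker(H_n\to H_{n-1})$. This kernel is $F_y^{-n}\sg$ by \eqref{eq:Hn}. Right multiplication by $X\in\sg$ on a lift of $g$ equals left multiplication by $\Ad(\bar g)X$. Hence the fiber of $S_n$ is the quotient of a $\cT_n$-torsor by $\cN_n$.
\end{proof}
This proves the theorem's assertion about $S$ in the hyperspecial case.

\subsection{Galois fixed points}
The general case follows from three applications of the next lemma.
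\begin{lem}\label{lem:fixed}
Let a finite group $\Gamma$ of order prime to $p$ act on an affine bundle $A\to B$, compatibly with a linear action on its vector bundle $\cE$. Then $A^\Gamma\to B^\Gamma$ is an affine bundle with vector bundle $(\cE|_{B^\Gamma})^\Gamma$. In particular it is surjective with connected fibers.
\end{lem}
\begin{proof}
Averaging shows that $(\cE|_{B^\Gamma})^\Gamma$ is a direct summand of $\cE|_{B^\Gamma}$. Choose a section of $A$ over an affine open subset of $B^\Gamma$. The barycenter of its $\Gamma$-translates is an invariant section, and it identifies $A$ with $\cE$ equivariantly over that subset.
\end{proof}

Now let $m,x,s$ be as in (*). Apply the automorphisms
\[g\mapsto\varpi^xg\varpi^{-x},\qquad w\mapsto\varpi^{-s}\varpi^xw\]
of $\bbG(F_m)$ and $\bbV\otimes_\cO F_m$, and transport all subgroups and the action of $\Gamma$ along them. For $\sigma\in\Gamma$ we have $\varpi^{-s}\sigma(\varpi^s)\in\cO^\times$, and $\varpi^x\sigma(\varpi^{-x})\in\bbT(\cO)$ since $x$ is $\mu_e$-invariant. So the new action is a semilinear action on $\bbG_{\cO_m}$ and its representation $\bbV\otimes_\cO\cO_m$, and it permutes the weight spaces through $\mu_e$.

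The group $\bfP_{x,m}$ becomes $K\coloneqq L^+\bbG$, where jets are now formed over $\cO_m$. The vector $v$ becomes a $\Gamma$-fixed integral vector $v'$ with reduction $\bar v$. Normalize the valuation so that $\varpi_m$ has valuation $1$. Then $y$ becomes $y'\coloneqq m(y-x)$, and the inequalities \eqref{eq:lattice} become those for $y'$ and $t'\coloneqq m(t-s)\le0$. Thus \S\ref{subsec:hyperspecial} applies to $(F_m,v',y',t')$. It gives a subgroup $H\subset K$, a closed subscheme $S'\subset K/H$, and a tower of affine bundles
\begin{equation}\label{eq:tower}
S'=S'_N\to\dotsb\to S'_0\subset\sG/\sQ,\qquad\sQ\coloneqq\sQ_{y-x}.
\end{equation}
Since $\Gamma$ fixes $v'$ and $y'$, it preserves $H$ and each $Z_n$. It acts linearly on $\ker(L_n\bbG\to L_{n-1}\bbG)$. So the tower is $\Gamma$-equivariant in the sense of Lemma \ref{lem:fixed}.

Let $\sG_x$ be the identity component of $\sG^\Gamma$. As $|\Gamma|$ is prime to $p$, it is reductive with Lie algebra $\sg^\Gamma$ \cite[\S A.8]{CGP}. The element $y-x$ is a real cocharacter of the torus $\sT^{\Gamma,\circ}\subset\sG_x$, and $\sG_x\cap\sQ$ is the parabolic subgroup of $\sG_x$ that it defines. Put
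\[Y\coloneqq\sG_x/(\sG_x\cap\sQ)\subset(\sG/\sQ)^\Gamma,\qquad\cH\coloneqq S'_0\cap Y.\]

\begin{prop}\label{prop:descent}
The stratum $S$ is isomorphic to the inverse image of $\cH$ in $(S')^\Gamma$, and $\cH$ is the Hessenberg variety of $(\sG_x,\sV^\Gamma,\bar v,y-x,t-s)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:fixed} for the tower $(L_n\bbG)_n$, the inverse image of $\sG_x$ in $K^\Gamma$ is connected. It is therefore the identity component of $K^\Gamma$, which is $\bfP_x$ by (B3).

By (B2) we have $\bfP_x\cap H=\bfP_{x,y}$, so $\bfP_x/\bfP_{x,y}$ is the $\bfP_x$-orbit of the base point of $K/H$. This orbit consists of $\Gamma$-fixed points lying over $Y$. Conversely, let $gH$ be a $\Gamma$-fixed $k$-point over $Y$. By \eqref{eq:Hn} the cosets $gH_n\subset L_n\bbG$ form a $\Gamma$-equivariant tower of affine bundles, and $gH_0$ contains a point of $\sG_x$. By Lemma \ref{lem:fixed} this point lifts to a $\Gamma$-fixed element of $\varprojlim gH_n=gH$, and that element lies in $\bfP_x$. Hence the orbit is the whole inverse image of $Y$ in $(K/H)^\Gamma$. On it the conditions defining $S$ and $S'$ agree, which proves the first assertion.

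Since $\bar v\in\sV^\Gamma$, the subvariety $\cH\subset Y$ is defined by $g^{-1}\bar v\in F_{y-x}^{t-s}(\sV^\Gamma)$. It remains to see that $\bar v$ is $\sG_x$-good in $\sV^\Gamma$. Let $\av$ denote averaging over $\Gamma$. It commutes with $\sG_x$, and $\av(X\bar v)=\av(X)\bar v$ for $X\in\sg$. So if $\xi\in(\sV^\Gamma)^*$ is unstable and kills $\sg^\Gamma\bar v$, then $\xi\circ\av\in\sV^*$ is unstable and kills $\sg\bar v$. Hence $\xi=0$.
\end{proof}

By Lemma \ref{lem:fixed} for the tower \eqref{eq:tower}, the map $(S')^\Gamma\to(S'_0)^\Gamma$ is an iterated affine bundle. Its restriction to $\cH$ is $S\to\cH$. The vector bundles $\cE_n^\Gamma$ have constant rank on $\cH$, because there $\cE_n$ is the kernel of a $\Gamma$-equivariant surjection between equivariant bundles that extend to the connected variety $Y$. By \S\ref{subsec:strat}, Theorem \ref{thm:main} is proved.\qed

\subsection{The case of Lie algebras}
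Take $\bbV$ to be the adjoint representation, so that $V(F)=\fg(F)$ is the Lie algebra of $G$. We return to the valuation and the Galois action of \S\ref{sec:review}.

\begin{defn}
An element $\ga\in\fg(F)$ is \emph{tame equi-valued of depth $r$} if, for some $m$, it equals $\Ad(h)\ga_0$ with $h\in\bbG(F_m)$ and $\ga_0\in\Lie(\bbT)\otimes F_m$, where
\[\min_{\chi\in X^*(\bbT)}\val(d\chi(\ga_0))=r\qquad\text{and}\qquad\val(d\alpha(\ga_0))=r\quad\text{for every root }\alpha.\]
\end{defn}

We check that such an element satisfies (*) with $s=r$ and any $t\le r$, after conjugation by $G(F)$. Write $\ga_0=\varpi^r\delta$. Then $\delta$ is integral and every $d\alpha(\delta)$ is a unit.

The connected centralizer $h\bbT h^{-1}$ of $\ga$ is $\Gamma$-stable, so $h^{-1}\sigma(h)$ normalizes $\bbT$ for all $\sigma\in\Gamma$. Thus $\Gamma$ preserves the apartment $h\La_\bbR$, and the orbit of $h\cdot0$ lies in $h\cdot\frac1m\La$. Its barycenter is a point $x=h\cdot a$ of $\widetilde\cB(G)$ with $a\in\frac1{m^2}\La$. Replacing $m$ by $m^2$ and $h$ by $h\varpi^{-a}$, we get $x=h\cdot0$. After conjugating $\ga$ by $G(F)$ we may also assume that $x\in\La_\bbR^{\mu_e}$. The $\bbG(F_m)$-orbit of $0$ meets $\La_\bbR$ in $\frac1m\La$, so $x\in\frac1m\La^{\mu_e}$. Now $\varpi^xh$ fixes $0$, so it lies in $\bbG(\cO_m)$. Therefore
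\[\varpi^{-r}\Ad(\varpi^x)\ga=\Ad(\varpi^xh)\delta\]
is integral, that is, $\ga\in\fg_{x,r}$. Its reduction is conjugate to that of $\delta$, and so is $\sG$-good by Proposition \ref{prop:rs-good}. This proves (*).

Every parahoric subgroup is conjugate to some $\bfP_y$, whose Lie algebra is $\fg_{y,0}$ by (B3). Theorem \ref{thm:main} with $t=0$ now gives the following.

\begin{cor}\label{cor:ASF}
For a tamely ramified connected reductive group $G$ over $F$, a parahoric subgroup $\bfP\subset G(F)$ and a tame equi-valued $\ga\in\fg(F)$ of depth $r\ge0$, the space
\[X_{\bfP,\ga}=\{g\in G(F)/\bfP\mid\Ad(g)^{-1}\ga\in\Lie(\bfP)\}\]
is paved by iterated affine bundles over perfections of smooth Hessenberg varieties, and it has pure cohomology.
\end{cor}

\begin{rem}
In \cite[Corollary 5.6]{Chi} all roots and coroots of $\sG$ are required to have nonzero differential. For roots this follows from the existence of $\ga$. For coroots it is a real restriction, which excludes $\mathrm{SO}_{2n+1}$ when $p=2$. Corollary \ref{cor:ASF} covers these groups. An example is $\ga=\varpi^r\mathrm{diag}(1,0)$, with $r\in\bbZ_{\ge0}$, in the Lie algebra of $\mathrm{PGL}_2=\mathrm{SO}_3$.
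\end{rem}

\end{document}
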